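\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\F_\ell}
\newcommand{\Flx}{\F_\ell^*}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GLFl}{\operatorname{GL}_2(\Fl)}
\newcommand{\SLFl}{\operatorname{SL}_2(\Fl)}
\newcommand{\PGLFl}{\operatorname{PGL}_2(\Fl)}
\newcommand{\smat}[4]{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right]}
\newcommand{\step}[1]{\par\bigskip\noindent\framebox{\textbf{#1}}\par\nopagebreak\bigskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{A short proof of the certification theorem for modular Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

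\begin{document}

\maketitle

\begin{abstract}
Mascot certifies his computations of mod $\ell$ modular Galois representations by means of a theorem which identifies the Galois groups, and their actions, along a tower of quadratic extensions of a field of degree $\ell+1$. We give a short proof of this theorem, which uses no cohomology and no classification of group extensions, and which is the same for all $\ell \geqslant 5$. It also removes the additional hypothesis that the theorem required for $\ell \equiv 1 \bmod 8$.
\end{abstract}

Section \ref{Intro} recalls the problem and its original solution. Section \ref{Lift} establishes a lifting property of $\GLFl$, from which the theorem is deduced in section \ref{Certif}. Section \ref{Appli}, which is not part of the proof, examines the hypotheses on towers that do come from a Galois representation, and explains why we have relaxed one of them.

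\section{Introduction}\label{Intro}

Let $f$ be a newform of weight at least $2$ and trivial nebentypus, and let
\[ \rho \colon \Gal(\overline\Q/\Q) \longrightarrow \GLFl \]
be the representation attached to $f$ modulo a prime of degree $1$ above $\ell \geqslant 5$. Suppose that its image contains $\SLFl$. Building on \cite{CE}, Nicolas Mascot showed in \cite{Algo}, \cite{Cert} and \cite{Comp} how to compute polynomials $F_0(x), \dots, F_r(x)$ which should describe the quotients of $\rho$ by smaller and smaller groups of scalars, beginning with the projective representation.

These polynomials come from floating-point approximations, so they must be proved correct afterwards. In \cite{Cert}, one first deals with $F_0(x)$, then determines the Galois groups of the other $F_i(x)$ as permutation groups, and finally rules out a twist by comparing a few traces. The middle stage is the object of the main theorem \cite[theorem 7]{Cert}\footnote{We follow the numbering of the arXiv version.}.

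The original proof rests on the classification of the central extensions of $\PGLFl$ by cyclic $2$-groups (cf.\ \cite{Quer}). It takes one induction to show that the kernel of the extension at hand is cyclic, and another one, involving $H^2$ with non-trivial coefficients, to show that it is central. The wrong extensions are discarded by means of complex conjugation and ramification, according to $\ell \bmod 4$, and a last induction finds the stabiliser of a root. The geometric method of \cite[section 3.5]{Cert} is easier, but does not prove this theorem, since it requires the factorisation of a large resolvent as its input. The methods of \cite{Cert} are generalised to higher level in \cite[section 4]{Comp}\footnote{We have not been able to consult that section in full, and we claim no priority over it for the idea of exploiting the stabiliser of a root.}.

We start from the stabiliser instead of ending with it. This stabiliser does not change from one floor of the tower to the next. A morphism from $\GLFl$ to the Galois group of one floor therefore comes with a lift to the next floor, defined on the matrices which fix the first basis vector. Such a partial lift always extends to $\GLFl$, and the extended morphism identifies the group and its action at once.

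Two ingredients are borrowed, and we prove both in full. Lemma \ref{Schur} is a case of Schur's computation of the multiplier of $\SLFl$ in \cite{Schur}, for which we give the classical transfer argument. Step 1 of section \ref{Proof} follows \cite[lemma 9]{Cert}. Extensions of the field of degree $\ell+1$ are also used in \cite{Rob} and \cite{KLW}, in order to construct lifts of particular projective representations.

\paragraph*{A word on notation}\mbox{}

Throughout, $\ell \geqslant 5$ is prime, $2^r$ is the largest power of $2$ dividing $\ell-1$, and $G = \GLFl$. For $0 \leqslant i \leqslant r$, we write $S_i$ for the subgroup of index $2^i$ of $\Flx$, viewed also as a group of scalar matrices, $V_i$ for the transitive $G$-set $(\Fl^2 - \{0\})/S_i$, and $\kappa_i$ for the subfield of degree $2^i$ of $\Q(\mu_\ell)$. We will need the subgroups
\[ P = \left\{ \smat1*0* \right\}, \qquad U = \left\{ \smat1*01 \right\}, \qquad T = \left\{ \smat100* \right\} \]
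of $G$. Thus $P = U \rtimes T$ and $G = \SLFl \rtimes T$. If $(e_1,e_2)$ is the standard basis of $\Fl^2$, then $P$ is the stabiliser of $e_1$, and $PS_i$ is that of $S_i e_1 \in V_i$.

\section{Lifting the morphisms}\label{Lift}

By a \emph{double cover}, we mean a surjective morphism of finite groups whose kernel has order $2$; this kernel is then central. We use three textbook facts.

\begin{itemize}
\item The group $\SLFl$ is its own commutator subgroup (cf.\ \cite[chapter XIII, section 8]{Lang}).
\item A Sylow $2$-subgroup of $\SLFl$ is generalised quaternion. That is, it is generated by elements $\alpha$ and $\beta$ such that $\alpha$ has order $2n$ for some power $n \geqslant 2$ of $2$, $\beta^2 = \alpha^n$, and $\beta\alpha\beta^{-1} = \alpha^{-1}$ (cf.\ \cite[section 2.8]{Gor}).
\item If $H$ is a subgroup of a finite group $\Sigma$, the transfer $\Sigma \to H/[H,H]$ is a morphism which sends each $z \in H$ that is central in $\Sigma$ to the class of $z^{[\Sigma:H]}$ (cf.\ \cite[section 7.3]{Gor}).
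\end{itemize}

\begin{lem}[Schur]\label{Schur}
Every double cover $\Sigma \to \SLFl$ maps $[\Sigma,\Sigma]$ isomorphically onto $\SLFl$.
\end{lem}

\begin{proof}
Let $\{1,z\}$ be the kernel. Surjectivity follows from the first fact, so we must show that $z \notin [\Sigma,\Sigma]$. Lift $\alpha,\beta$ to $a,b \in \Sigma$. The subgroup $H = \langle a,b,z \rangle$ has odd index, so the transfer $\Sigma \to H/[H,H]$ sends $z$ to the class of $z$. As the transfer kills $[\Sigma,\Sigma]$, it is enough to show that $z \notin [H,H]$.

Let $c = a \cdot ba^{-1}b^{-1}$, which lies above $\alpha^2$. Both factors of $c$ belong to the Abelian group $\langle a,z \rangle$, and so does $b^2$. Hence $a$ commutes with $c$, and $bcb^{-1} = bab^{-1} \cdot a^{-1} = c^{-1}$. The subgroup $\langle c \rangle$ is thus normal in $H$ with Abelian quotient, so $[H,H] = \langle c \rangle$. Moreover,
\[ c^n = a^n \cdot b a^{-n} b^{-1} = 1, \]
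because $a^n \in \{b^2, b^2 z\}$ commutes with $b$. Since $\alpha^2$ has order $n$, the group $\langle c \rangle$ injects into $\SLFl$, and so does not contain $z$.
\end{proof}

\begin{pro}\label{Extend}
Let $\pi \colon \widetilde\Gamma \to \Gamma$ be a double cover, and let $\varphi \colon G \to \Gamma$ and $\psi \colon P \to \widetilde\Gamma$ be morphisms such that $\pi \circ \psi = \varphi|_P$. Then $\psi$ extends to a morphism $\widetilde\varphi \colon G \to \widetilde\Gamma$ such that $\pi \circ \widetilde\varphi = \varphi$.
\end{pro}

\begin{proof}
The first projection makes
\[ E = \{ (g,\gamma) \in G \times \widetilde\Gamma \mid \varphi(g) = \pi(\gamma) \} \]
a double cover of $G$. Let $D$ be the commutator subgroup of the preimage of $\SLFl$. It is normal in $E$, and projects isomorphically onto $\SLFl$ by lemma \ref{Schur}. Let $\widetilde T, \widetilde U \leqslant E$ be the graphs of $\psi|_T$ and $\psi|_U$.

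As $G = \SLFl \rtimes T$, the subgroup $D \widetilde T$ projects isomorphically onto $G$. It is therefore the graph of a morphism $\widetilde\varphi$ which lifts $\varphi$ and agrees with $\psi$ on $T$. Having index $2$ in $E$, it contains the subgroup $\widetilde U$ of odd order, so $\widetilde\varphi$ agrees with $\psi$ on $U$ too, and hence on $P$.
\end{proof}

\section{Certification of the Galois groups}\label{Certif}

\subsection{The certification theorem}\label{Setting}

As in \cite[section 3.6]{Cert}, we are given monic irreducible polynomials $F_i(x) \in \Z[x]$ of degree $2^i(\ell+1)$, for $0 \leqslant i \leqslant r$, whose root fields $K_i = \Q(z_i)$, $F_i(z_i)=0$, form a tower of quadratic extensions:
\[ K_i = \Q(\delta_i), \qquad K_{i+1} = K_i\big(\sqrt{\delta_i}\big) \qquad (i<r). \]
Let $Z_i \subset \overline\Q$ be the set of roots of $F_i(x)$, and let $L_i = \Q(Z_i)$. The polynomial $F_0(x)$ has already been certified, so that $\Gal(L_0/\Q)$ acting on $Z_0$ is identified with $\PGLFl = G/S_0$ acting on $\mathbb{P}^1(\Fl) = V_0$. We embed $K_r$ into $\overline\Q$ in such a way that $z_0$ is the root indexed by $S_0 e_1$.

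The hypotheses of the theorem are the following assertions.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} No prime number other than $\ell$ ramifies in a subfield of $L_r$ which is cyclic over $\Q$ of degree dividing $2^{r+1}$.

\item\label{A2} Let $i<r$, let $\delta' \neq \delta_i$ be a conjugate of $\delta_i$, and let $R(x)$ be the minimal polynomial\footnote{These polynomials are the irreducible factors of $\Res_y\big(\Delta_i(y),\Delta_i(xy)\big)/(x-1)^{2^i(\ell+1)}$, where $\Delta_i$ is the minimal polynomial of $\delta_i$. This is how they are described in \cite{Cert}.} of $\delta'/\delta_i$ over $\Q$. If $R(x^2)$ is irreducible, then for some $0 \leqslant j \leqslant i$, the field $\kappa_{j+1}$ embeds into $\Q[x]/R(x^2)$ but not into $\Q[x]/R(x)$.

\item\label{A3} For every $i<r$, there is a prime $p$ modulo which $F_i(x)$ is a product of distinct linear factors, while $F_{i+1}(x)$ is not a product of linear factors.
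\end{enumerate}

\begin{thm}\label{Main}
Under \ref{A1}, \ref{A2} and \ref{A3}, the projection $\varphi_0 \colon G \to \Gal(L_0/\Q)$ lifts successively to surjective morphisms $\varphi_i \colon G \to \Gal(L_i/\Q)$, $i \leqslant r$, such that
\begin{equation}\label{Ind}
\ker \varphi_i = S_i \qquad \text{and} \qquad \varphi_i(P) = \Gal(L_i/K_i). \tag{$\star$}
\end{equation}
Consequently, for all $i \leqslant r$,
\begin{enumerate}[label=(\roman*)]
\item $\varphi_i$ induces an isomorphism $\GLFl/S_i \simeq \Gal(L_i/\Q)$ of extensions of $\PGLFl$, and
\item under this isomorphism, the Galois action on $Z_i$ is equivalent to the natural action on $V_i$.
\end{enumerate}
\end{thm}

\begin{rk}
This contains \cite[theorem 7]{Cert}, which obtains (i) and (ii) from stronger hypotheses. There, the condition in \ref{A2} is imposed even when $R(x^2)$ is reducible, and it is also assumed that $\kappa_{i+1} \subset L_i$ for $2 \leqslant i < r$.
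\end{rk}

\subsection{Certification of the group and of its action}\label{Proof}

By the Kronecker--Weber theorem, an Abelian number field in which only $\ell$ ramifies lies in some $\Q(\mu_{\ell^m})$. The latter field is cyclic over $\Q$, so it has at most one subfield of each degree. Thus \ref{A1} implies that
\begin{equation}\label{Cyc}
\text{for $k \leqslant r$, any cyclic subfield of $L_r$ of degree $2^k$ equals $\kappa_k$.} \tag{C}
\end{equation}

We construct the $\varphi_i$ by induction. The morphism $\varphi_0$ satisfies \eqref{Ind} by our choice of $z_0$. Let $i<r$, and suppose that $\varphi_i$ has been constructed.

\step{Step 1: $L_{i+1}$ is quadratic over $L_i$}

The determinant maps $\Gal(L_i/\Q) \simeq G/S_i$ onto $\Flx/S_{i+1}$, which is cyclic of order $2^{i+1}$. Hence $\kappa_{i+1} \subset L_i$ by \eqref{Cyc}.

Let $u = \delta'/\delta_i \in L_i$ and $R(x)$ be as in \ref{A2}. We claim that $\sqrt u \in L_i$. This is clear if $\sqrt u \in \Q(u)$. Otherwise $\sqrt u$ has degree $2 \deg R$, so $R(x^2)$ is irreducible, and \ref{A2} provides $j \leqslant i$ such that
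\[ \Q(u) \subsetneq \kappa_{j+1}(u) \subseteq \Q(\sqrt u). \]
Comparing degrees gives $\Q(\sqrt u) = \kappa_{j+1}(u) \subseteq L_i$, as claimed.

Since $L_{i+1}$ is generated by the square roots of the conjugates of $\delta_i$, it follows that $L_{i+1} = L_i(\sqrt{\delta_i})$. Finally, let $p$ be as in \ref{A3}. Then $L_i$ embeds into $\Q_p$ by Hensel's lemma, whereas $L_{i+1}$ does not, so $[L_{i+1}:L_i]=2$.

\step{Step 2: $\varphi_i$ lifts to $\Gal(L_{i+1}/\Q)$}

By step 1, the restriction $\pi \colon \Gal(L_{i+1}/\Q) \to \Gal(L_i/\Q)$ is a double cover, and each element of $\Gal(L_i/K_i)$ has exactly one extension to $L_{i+1}$ which fixes $\sqrt{\delta_i}$. In other words, $\pi$ induces an isomorphism
\[ \Gal(L_{i+1}/K_{i+1}) \overset{\sim}{\longrightarrow} \Gal(L_i/K_i) = \varphi_i(P). \]
Composing $\varphi_i|_P$ with its inverse, we get a lift $\psi$ of $\varphi_i|_P$ whose image is $\Gal(L_{i+1}/K_{i+1})$. By proposition \ref{Extend}, $\psi$ extends to a lift
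\[ \varphi_{i+1} \colon G \longrightarrow \Gal(L_{i+1}/\Q) \]
of $\varphi_i$.

The image of $\varphi_{i+1}$ surjects onto $\Gal(L_i/\Q)$. Its fixed field therefore has degree at most $2$, and meets $L_i$ in $\Q$. By \eqref{Cyc}, the only quadratic subfield of $L_{i+1}$ is $\kappa_1$, which lies in $L_i$. So this fixed field is $\Q$, and $\varphi_{i+1}$ is surjective. Its kernel then has index $2$ in the cyclic group $\ker \varphi_i = S_i$, so it is $S_{i+1}$. This completes the induction.

\bigskip

Statement (i) holds because $\varphi_i$ lifts $\varphi_0$. For (ii), let $G$ act on $Z_i$ through $\varphi_i$. This action is transitive, and by \eqref{Ind} the stabiliser of $z_i$ is $PS_i$, which is also that of $S_i e_1$. Hence $\varphi_i(g) z_i \mapsto S_i \, g e_1$ is a well-defined equivariant bijection $Z_i \to V_i$, and theorem \ref{Main} is proved. \qed

\section{Application}\label{Appli}

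The inclusions $\kappa_{i+1} \subset L_i$ are singled out in \cite[remark 8]{Cert} as costly to verify. They now come out of the induction, so primes such as $\ell=17$ or $41$ require no test beyond the three assertions.

It remains to see that a correct tower passes these tests. Such a tower satisfies $\kappa_r \subset L_r$, since $\det \rho$ is an odd power of the mod $\ell$ cyclotomic character. The other condition in (i) below is the genericity assumption of \cite[remark 10]{Cert}.

\begin{pro}
Consider a tower as in section \ref{Setting} for which morphisms $\varphi_i$ as in theorem \ref{Main} exist.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa_r \subset L_r$, and if $\Q(\delta'/\delta_i) = \Q(\delta_i,\delta')$ for all $i<r$ and all conjugates $\delta' \neq \delta_i$ of $\delta_i$, then \ref{A1}, \ref{A2} and \ref{A3} hold.
\item If $1 \leqslant i < r$, then for at least one of the polynomials $R(x)$ in \ref{A2}, none of the fields $\kappa_{j+1}$ embeds into $\Q[x]/R(x^2)$ as a subalgebra with unit.
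\end{enumerate}
\end{pro}

\begin{proof}
Let $G$ act on $L_r$ through $\varphi_r$, fix $i<r$, and let $\chi \colon S_i \to \{\pm1\}$ be the character with kernel $S_{i+1}$. Then $P$ fixes $y = \sqrt{\delta_i}$, and a scalar $s \in S_i$ multiplies $y$ and all its conjugates by $\chi(s)$. The quotients $\delta'/\delta_i$ are the squares of the elements $w = g(y)/y$ for $g \notin PS_i$.

Suppose that $ge_1$ is collinear with $e_1$, which happens for some such $g$ as soon as $i \geqslant 1$. Then $w$ is fixed by $PS_i$, so $w \in K_i$. But $K_i$ has no quadratic subfield, since a subgroup of index $2$ of $G$ contains $\SLFl$ and so cannot contain $P$. As $\Q[x]/R(x^2)$ maps onto $\Q(w)$, this proves (ii).

Assume now the hypotheses of (i). The maximal Abelian subfield of $L_r$ is fixed by $\det^{-1}(S_r)$ and contains $\kappa_r$, so it is $\kappa_r$. This gives \ref{A1}, and shows that $\kappa_{i+1}$ is the fixed field of $\det^{-1}(S_{i+1})$. Assertion \ref{A3} follows from Chebotarev's theorem, as $L_{i+1} \neq L_i$.

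As for \ref{A2}, in the collinear case we have $w \in K_i = \Q(w^2)$, so $R(x^2)$ is reducible. In the other case, after conjugating $w$ by an element of $P$, we may assume that $ge_1 = e_2$. The stabiliser of $w^2$ then consists of the matrices $\smat{s}{0}{0}{s'}$ with $s,s' \in S_i$. Such a matrix multiplies $w$ by $\chi(ss')$, so it fixes $w$ exactly when its determinant lies in $S_{i+1}$. Therefore $\kappa_{i+1}$ is contained in $\Q(w)$ but not in $\Q(w^2)$.
\end{proof}

\begin{rk}
By (ii) and theorem \ref{Main}, if \ref{A2} is imposed on every $R(x)$, as it is worded in \cite{Cert}, then the three assertions cannot all hold when $\ell \equiv 1 \bmod 4$. This is why we exempt the $R(x)$ for which $R(x^2)$ is reducible. Only the wording is affected, as the proof of \cite[lemma 9]{Cert} already allows for that case.
\end{rk}

\end{document}
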